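\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ReLU}{\operatorname{ReLU}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sign}{\operatorname{sign}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

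\title{$\ell_p$-Norm Maximization over Zonotopes Has a\\ Subexponential Approximation Scheme for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding the farthest point of a zonotope in $\R^d$ in a fixed $\ell_p$ norm is W[1]-hard in $d$, and the known approximation schemes take time exponential in $d$. For every rational $p>2$ and all fixed $\varepsilon,\delta>0$, we reduce $(1-\varepsilon)$-approximation, in time $O(2^{\delta d})\poly(L)$ on inputs of length $L$, to counting the solutions of 3-CNF formulas of size $O(d)$. The generators may be dense and arbitrarily numerous. With the subexponential \#3-SAT algorithms announced in October 2026, this gives a deterministic approximation scheme running in $2^{o(d)}\poly(L)$ time. The reduction rests on a sparse-plus-low-rank decomposition of matrices mapping into $\ell_p$. It extends to additive verification of two-layer ReLU networks and to matrix $p$-norms. We also prove that the best polynomial-time ratio for $s$-sparse generators is $\Theta_p(s^{(p-2)/p^2})$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
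\end{abstract}

\section{Introduction}

A matrix $A\in\Q^{d\times n}$ with columns $a_1,\ldots,a_n$ generates the zonotope $Z(A)\coloneqq A[0,1]^n$, whose $\ell_p$ radius is
\begin{align*}
R_p(A)\coloneqq\max_{z\in Z(A)}\norm{z}_p=\max_{x\in\set{0,1}^n}\norm{Ax}_p.
\end{align*}

\begin{problem}[Approximate $\ell_p$-norm maximization over zonotopes]
\label{prob:main}
Fix rationals $p\in(1,\infty)$ and $\varepsilon\in(0,1)$. Given $A$, of encoding length $L$, find $x\in\set{0,1}^n$ with $\norm{Ax}_p\geq(1-\varepsilon)R_p(A)$.
\end{problem}

Froese, Grillo, Hertrich and Skutella \cite{fghs25} asked whether the exact problem is fixed-parameter tractable in $d$. Cao, Qi and Wang \cite{cqw26} proved that it is W[1]-hard, as did \cite{dfg26,dj26} concurrently. This leaves approximation, for which Cao, Qi and Wang gave the following bound.

\begin{theorem}[\cite{cqw26}]
\label{thm:known}
For $\varepsilon<1/2$, Problem~\ref{prob:main} has a deterministic algorithm with running time $f_p(d)\,\varepsilon^{-(d-1)/2}\poly(L,\log(1/\varepsilon))$.
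\end{theorem}

They also showed that an exponent $o(d)$ on $1/\varepsilon$, valid for all $\varepsilon$, would solve $k$-Multicolored Clique on $N$ vertices in time $f(k)N^{o(k)}$. That reduction uses an accuracy that is inverse-polynomial in $N$. It does not address a fixed accuracy such as one percent, where Theorem~\ref{thm:known} and the schemes of \cite{she18,fghs26} still take time exponential in $d$.

\begin{question}
\label{q:main}
At fixed accuracy, must the running time grow exponentially with the dimension?
\end{question}

Scanning a fixed list of directions cannot avoid this growth. If $A$ is a diagonal sign matrix, a nearly optimal direction must agree in sign with the diagonal on at least $(1-\varepsilon)^pd$ coordinates. For small $\varepsilon$ the list therefore needs $2^{\Omega(d)}$ members.

A second obstacle was the Exponential Time Hypothesis (ETH), in its gap form, because Problem~\ref{prob:main} contains approximate Max-Cut on graphs with $d$ edges. In October 2026, two independent manuscripts announced that 3-SAT, and even \#3-SAT, can be solved in subexponential time \cite{ope26,cla26}. These algorithms do not apply to zonotopes directly. A $2^{o(d)}$ bound requires formulas of nearly linear size in $d$, whereas a dense zonotope with only $d$ generators already has $d^2$ entries. Our main result removes this mismatch for every $p>2$.

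\begin{theorem}[Subexponential scheme, informal version of Theorems~\ref{thm:reduction} and~\ref{thm:scheme}]
\label{thm:main-informal}
Fix rationals $p>2$ and $\varepsilon,\delta\in(0,1)$. Problem~\ref{prob:main} can be solved deterministically in time $O(2^{\delta d})\poly(L)$ with an oracle that counts the solutions of 3-CNF formulas of size $O(d)$. With the counting algorithm of \cite{ope26,cla26}, it can be solved deterministically in time
\begin{align*}
2^{o(d)}\poly(L).
\end{align*}
For generators of bounded sparsity, both statements hold for every rational $p\in(1,\infty)$.
\end{theorem}

The first statement is unconditional. The second uses the announced counting theorem as a black box. Thus Question~\ref{q:main} has a negative answer throughout the range $p>2$, which is the range where no constant ratio is attainable in polynomial time unless $\mathrm P=\mathrm{NP}$ \cite{bv11}.

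The proof has two ideas. First, for $p>2$, removing the largest few entries of each generator leaves a matrix that is close to rank $\delta d$. After guessing $O(\delta d)$ numbers, the problem becomes a sparse constraint problem together with $O(\delta d)$ dense linear constraints. Second, those constraints never have to be written into a formula. A counting oracle can enforce all of them while seeing only one dense linear form at a time.

The same reduction maximizes any two-layer ReLU network over an $\ell_q$ ball with $1<q<2$, up to a small additive error and with arbitrary biases and output signs. It also gives a randomized $2^{o(d)}$-time approximation scheme for the operator $p$-norm of a $d\times d$ matrix, for every rational $p\in(1,\infty)$.

Our second result determines what polynomial time can achieve in terms of sparsity.

\begin{theorem}[Time frontier, informal version of Proposition~\ref{prop:almost} and Theorem~\ref{thm:sparse}]
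Fix a rational $p>2$. For small $\varepsilon$, the exponent $o(d)$ cannot be lowered to $d^{1-c}$ with $c>0$ unless 3-SAT with $N$ clauses is solvable in time $2^{N^{1-\Omega(1)}}$. For $s$-sparse generators, the optimal ratio of a randomized polynomial-time algorithm is $\Theta_p(s^{(p-2)/p^2})$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

We do not settle Question~\ref{q:main} for dense generators with $p\leq2$, including the Euclidean case. Section~\ref{sec:decomposition} shows why our decomposition fails there. We also give no explicit rate for the $o(d)$ term.

\section{Model and Preliminaries}

Throughout, $p\in(1,\infty)$ is a fixed rational, $q\coloneqq p/(p-1)$, and $B_q$ is the unit ball of $\ell_q^d$. Running times count bit operations. Put
\begin{align*}
\theta&\coloneqq\frac12-\frac1p=\frac1q-\frac12,
&
\rho=\rho(A)&\coloneqq\max_{x\in[-1,1]^n}\norm{Ax}_p=\max_{y\in B_q}\norm{A^\top y}_1.
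\end{align*}
Splitting $x$ into its positive and negative parts gives $R_p(A)\leq\rho\leq2R_p(A)$. If $p>2$, then $\theta>0$ and $\norm{v}_q\leq d^\theta\norm{v}_2$ for all $v\in\R^d$.

We solve a more general problem than Problem~\ref{prob:main}. A \emph{network} is given by $A\in\Q^{d\times n}$, $b\in\Q^n$ and $\sigma\in\set{\pm1}^n$, and it computes
\begin{align*}
f(y)\coloneqq\sum_{i=1}^n\sigma_i\ReLU(a_i^\top y+b_i).
\end{align*}
General output weights can be absorbed into $A$ and $b$. Since $\ReLU$ is $1$-Lipschitz,
\begin{align}
\abs{f(y)-f(y')}\leq\norm{A^\top(y-y')}_1\leq\rho\norm{y-y'}_q.
\label{eq:lipschitz}
\end{align}

\begin{definition}[$\varepsilon$-maximizer]
An $\varepsilon$-maximizer of $f$ is a rational $y\in B_q$ with $f(y)\geq\max_{B_q}f-\varepsilon\rho$.
\end{definition}

\begin{proposition}[From directions to subsets]
\label{prop:subset}
Let $y$ be an $(\varepsilon/2)$-maximizer of the network $f_A(y)\coloneqq\sum_i\ReLU(a_i^\top y)$. Then the indicator vector $x$ of $\set{i:a_i^\top y>0}$ solves Problem~\ref{prob:main}.
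\end{proposition}
\begin{proof}
The function $f_A$ is the support function of $Z(A)$, so $\max_{B_q}f_A=R_p(A)$. Hence
\begin{align*}
\norm{Ax}_p\geq y^\top Ax=f_A(y)\geq R_p(A)-\varepsilon\rho/2\geq(1-\varepsilon)R_p(A).&\qedhere
\end{align*}
\end{proof}

Circuits are Boolean with fan-in two. Their inputs encode vectors in $\Sigma^d$, where $\Sigma\coloneqq\set{-m,\ldots,m}$ for a constant $m$, and they reject invalid encodings. A \emph{counting query} asks how many inputs a circuit accepts. Introducing one variable per gate turns it into a \#3-SAT instance whose size is linear in that of the circuit. A balanced tree of adders sums $N$ bounded integers with $O(N)$ gates, because level $\ell$ has $O(N/2^\ell)$ adders of $O(\ell)$ bits.

\begin{theorem}[Subexponential counting \cite{ope26,cla26}]
\label{thm:counting}
A deterministic algorithm counts the satisfying assignments of a 3-CNF formula $F$ with $N$ variables in time $2^{o(N)}\abs{F}^{O(1)}$.
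\end{theorem}

Both sources are recent preprints. We take the statement as it is reported in \cite{kps26,chu26} and have not checked its proof. It is used only in Theorem~\ref{thm:scheme} and, through that theorem, in Section~\ref{sec:consequences}.

\section{The Sparse-Plus-Low-Rank Decomposition}
\label{sec:decomposition}

Fix an integer $1\leq s\leq d$. The \emph{head} $h_i$ of $a_i$ keeps $s$ entries of largest absolute value and is zero elsewhere. The \emph{tail} is $t_i\coloneqq a_i-h_i$. In matrix form, $A=H+T$. We bound both parts by testing $A$ against random directions. Directions supported on a $1/s$ fraction of the coordinates are short in $\ell_q$ when $q<2$, and this forces the tails to be small.

\begin{lemma}[Heads and tails]
\label{lem:tails}
For every $p\in(1,\infty)$ and every $v\in\R^d$,
\begin{align}
\sum_{i=1}^n\sum_{j=1}^d\abs{H_{ji}v_j}&\leq\sqrt{2s}\,\rho\norm{v}_q,
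\label{eq:head}\\
\Lambda\coloneqq\sum_{i=1}^n\norm{t_i}_2&\leq2s^{-\theta}d^{1/q}\rho.
\label{eq:tail}
\end{align}
\end{lemma}
\begin{proof}
Let $y$ be obtained from $v$ by independent uniform sign changes. Cauchy--Schwarz and Khintchine's inequality, with the constant of \cite{sza76}, give
\begin{align*}
\sum_j\abs{H_{ji}v_j}\leq\sqrt s\Bigl(\sum_jA_{ji}^2v_j^2\Bigr)^{1/2}\leq\sqrt{2s}\;\E\abs{a_i^\top y}.
\end{align*}
Summing over $i$ and using $\norm{y}_q=\norm{v}_q$ proves \eqref{eq:head}.

Now let $\xi$ have independent coordinates, each equal to $1$ and to $-1$ with probability $1/(2s)$, and to $0$ otherwise. Fix $i$ with $t_i\neq0$. Let $\tau>0$ be the $s$-th largest absolute value in $a_i$, and let $\bar a$ be $a_i$ with every entry clipped to $[-\tau,\tau]$. The map $c\mapsto\E\lvert\sum_jc_jA_{ji}\xi_j\rvert$ is convex, and it is constant on $\set{\pm1}^d$ by symmetry. Hence $X\coloneqq\bar a^\top\xi$ satisfies $\E\abs X\leq\E\abs{a_i^\top\xi}$.

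At least $s$ entries of $\bar a$ have absolute value $\tau$, so $\E X^2=\norm{\bar a}_2^2/s\geq\tau^2$. Therefore
\begin{align*}
\E X^4\leq3(\E X^2)^2+\tau^2\,\E X^2\leq4(\E X^2)^2.
\end{align*}
By H\"older's inequality,
\begin{align*}
\E\abs X\geq\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\geq\frac{\norm{\bar a}_2}{2\sqrt s}\geq\frac{\norm{t_i}_2}{2\sqrt s}.
\end{align*}
Summing over $i$ yields $\Lambda\leq2\sqrt s\,\rho\,\E\norm{\xi}_q\leq2\sqrt s\,\rho\,(d/s)^{1/q}$, which is \eqref{eq:tail}.
\end{proof}

\begin{theorem}[Decomposition]
\label{thm:decomposition}
Let $p>2$ and $1\leq r\leq d$. There is a matrix $V\in\R^{r\times d}$ with orthonormal rows such that, for all $v\in\R^d$,
\begin{align}
\norm{T^\top v}_1\leq3\rho\,d^\theta\Bigl(s^{-\theta}\sqrt{d/r}\,\norm{v}_2+\sqrt s\,\norm{Vv}_2\Bigr).
\label{eq:decomposition}
\end{align}
A matrix $U\in d^{-2}\Z^{r\times d}$ whose entries are within $d^{-2}$ of those of $V$ can be computed in polynomial time. In particular, $\norm{U-V}_{\mathrm{op}}\leq1/d$.
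\end{theorem}
\begin{proof}
For each nonzero tail choose a rational $\lambda_i\in[\norm{t_i}_2,2\norm{t_i}_2]$, and put $M\coloneqq\sum_it_it_i^\top/\lambda_i$. This matrix is rational and positive semidefinite, and its trace is at most $\Lambda$. Let the rows of $V$ be orthonormal eigenvectors for its $r$ largest eigenvalues, and put $P\coloneqq V^\top V$. Every remaining eigenvalue is at most $\Lambda/r$. For $v'\coloneqq v-Pv$, Cauchy--Schwarz and \eqref{eq:tail} give
\begin{align*}
\norm{T^\top v'}_1\leq\Bigl(\sum_i\lambda_i\Bigr)^{1/2}(v'^\top Mv')^{1/2}\leq\Lambda\sqrt{2/r}\,\norm{v}_2\leq3\rho\,d^\theta s^{-\theta}\sqrt{d/r}\,\norm{v}_2.
\end{align*}
For the other component, $T=A-H$ and \eqref{eq:head} give
\begin{align*}
\norm{T^\top Pv}_1\leq(1+\sqrt{2s})\rho\norm{Pv}_q\leq3\sqrt s\,\rho\,d^\theta\norm{Vv}_2.
\end{align*}
Adding the two bounds proves \eqref{eq:decomposition}.

An orthonormal eigenbasis of a rational symmetric matrix can be approximated to any prescribed number of bits in polynomial time. One factors the characteristic polynomial, computes an orthogonal basis of each eigenspace over the number field of its eigenvalue, and normalizes numerically. Rounding gives $U$.
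\end{proof}

Thus $A=H+PT+(I-P)T$ is a column-sparse matrix plus a matrix of rank at most $r$ plus a remainder. For $r$ proportional to $d$, the remainder tends to zero as $s$ grows, in the $\ell_\infty\to\ell_2$ norm and relative to $d^\theta\rho$.

The hypothesis $p>2$ is needed. For $p=2$ and an orthonormal Hadamard matrix $A$, we have $\rho=\sqrt d$ and $\norm{H}_F=\sqrt s$. For every orthogonal projection $P$ of rank $r$, the remainder has Frobenius norm at least $\sqrt{d-r}-\sqrt s$. Testing with random signs shows that its $\ell_\infty\to\ell_2$ norm is at least as large.

\section{The Counting Reduction}

By \eqref{eq:decomposition}, the tails see a direction essentially only through $r$ linear forms. We will guess their values and then search for a direction that has those values and does well on the heads. Computing all $r$ forms in a circuit is too expensive, so we first show how to control them one combination at a time. We then compress the heads to $O(d)$ constraints and assemble the algorithm.

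\begin{lemma}[One dense form is cheap]
\label{lem:form}
Let $m$ be fixed and let $c\in\Z^d$ satisfy $\norm{c}_\infty\leq d^4$. A circuit of size $O(d)$ computing $c^\top z$ on $\Sigma^d$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Put $Q\coloneqq\lceil\sqrt d\rceil+1$ and write $c_j=\sum_{\ell=0}^7c_{j\ell}Q^\ell$ with integers $\abs{c_{j\ell}}<Q$. For each position $\ell$ and digit $e$, sum the $z_j$ with $c_{j\ell}=e$ by an adder tree. Each $z_j$ enters eight trees, so the trees have $O(d)$ gates in total. The value $c^\top z$ is a combination of these $O(\sqrt d)$ sums with $O(\log d)$-bit coefficients, which costs $O(\sqrt d\log^2d)$ further gates.
\end{proof}

\begin{lemma}[Nearest solution by counting]
\label{lem:nearest}
Let $m$ be fixed, and let $r,D$ be positive integers with $r\leq d$ and $4D\leq d^2$. Suppose we are given a circuit $\mathcal C$ accepting a set $\mathcal S\subseteq\Sigma^d$, a matrix $U\in d^{-2}\Z^{r\times d}$ with entries in $[-2,2]$, a vector $u\in\Q^r$, and a rational $B$ such that
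\begin{align*}
\Delta(z)\coloneqq\norm{Uz-u}_2^2<B\qquad\text{for all }z\in\Sigma^d.
\end{align*}
Then one can either report that $\mathcal S$ is empty or find $\widehat z\in\mathcal S$ with
\begin{align*}
\Delta(\widehat z)\leq\min_{z\in\mathcal S}\Delta(z)+\frac{Bd\ln\abs\Sigma}{D}.
\end{align*}
The algorithm makes counting queries on circuits of size $\abs{\mathcal C}+O(d)$. Its running time is polynomial in the input length and in $\binom{2D+r}{r}$.
\end{lemma}
\begin{proof}
Let $\mathcal S'\subseteq\mathcal S$ be obtained by fixing some coordinates. We first compute the moments
\begin{align*}
\sum_{z\in\mathcal S'}(Uz)^\gamma,\qquad\gamma\in\Xi\coloneqq\set{\xi\in\Z_{\geq0}^r:\norm{\xi}_1\leq2D},
\end{align*}
in multi-index notation. Note that $\abs\Xi=\binom{2D+r}{r}$.

For $\xi\in\Xi$, the vector $c\coloneqq d^2U^\top\xi$ is integral and $\norm{c}_\infty\leq4Dd^2\leq d^4$. Hence $c^\top z$ is an integer in $[-md^5,md^5]$. By Lemma~\ref{lem:form}, one counting query of the stated size for each such integer gives the distribution of $c^\top z$ over $\mathcal S'$. This determines the exact value of
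\begin{align*}
F(\xi)\coloneqq\sum_{z\in\mathcal S'}(1+\xi^\top Uz)^{2D}.
\end{align*}
The function $F$ is a polynomial of degree at most $2D$ in $\xi$. Such a polynomial is determined by its values on $\Xi$, since the basis $\prod_\ell\binom{\xi_\ell}{\gamma_\ell}$, $\gamma\in\Xi$, has a unitriangular evaluation matrix there. The coefficient of $\xi^\gamma$ in $F$ is a positive multinomial coefficient times the moment indexed by $\gamma$. Exact interpolation therefore recovers all the moments.

Give $z$ the positive weight $(B-\Delta(z))^D$. This is a polynomial of degree $2D$ in $Uz$, so the moments determine the total weight of $\mathcal S'$. If $\mathcal S$ has total weight zero, it is empty. Otherwise fix the coordinates in turn, each time choosing a value that retains the largest total weight. The resulting point $\widehat z$ lies in $\mathcal S$ and carries at least a $\abs\Sigma^{-d}$ fraction of the weight of $\mathcal S$. For every $z\in\mathcal S$ we obtain
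\begin{align*}
B-\Delta(\widehat z)\geq\abs\Sigma^{-d/D}(B-\Delta(z))\geq B-\Delta(z)-\frac{Bd\ln\abs\Sigma}{D}.&\qedhere
\end{align*}
\end{proof}

The next lemma is the usual sampling argument for constraint problems of bounded arity. We split the variables into blocks so that it can be derandomized within our time budget.

\begin{lemma}[Compressing local terms]
\label{lem:compress}
Fix integers $m,s\geq1$ and rationals $\beta,\delta\in(0,1)$. Let $g_1,\ldots,g_n:\Sigma^d\to\Q$ be given by tables on at most $s$ coordinates each. Let $\omega_i\geq\max\abs{g_i}$ be given positive rationals with sum $W$. In time $O(2^{\delta d})$ times a polynomial in the input length and $d$, one can construct a rational $\lambda>0$ and a circuit of size $O(d)$ for an integer-valued function $\Gamma$, with $\abs\Gamma=O(d)$, such that
\begin{align*}
\Bigl\lvert\sum_ig_i(z)-\lambda\Gamma(z)\Bigr\rvert\leq\beta W\qquad\text{for all }z\in\Sigma^d.
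\end{align*}
\end{lemma}
\begin{proof}
Choose a constant $K$ with $\abs\Sigma^{s/K}\leq2^\delta$ and split the coordinates into $K$ blocks of size at most $\lceil d/K\rceil$. Assign each $g_i$ to an $s$-tuple of blocks that contains its coordinates. This forms at most $K^s$ groups. Put $\tau\coloneqq\beta/16$ and choose an integer $N=O(d)$ with $N\geq64\beta^{-2}\ln(2\abs\Sigma^d)$.

Consider one group $I$, of weight $W_I\coloneqq\sum_{i\in I}\omega_i$. The set $\Omega$ of assignments to its blocks has size $O(2^{\delta d})$. For $i\in I$ and $z\in\Omega$, put
\begin{align*}
Y_i(z)\coloneqq\frac{g_i(z)}{\omega_i}-\frac1{W_I}\sum_{j\in I}g_j(z)\in[-2,2].
\end{align*}
If $i$ is drawn with probability $\omega_i/W_I$, then $Y_i(z)$ has mean zero. By trying every index at each step, we can therefore choose $i_1,\ldots,i_N\in I$ so that the potential
\begin{align*}
\sum_{z\in\Omega}\ \sum_{e\in\set{\pm1}}\ \prod_{\ell}\bigl(1+e\tau Y_{i_\ell}(z)\bigr)
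\end{align*}
never exceeds its initial value $2\abs\Omega$. All its terms are positive, and $\ln(1+x)\geq x-x^2$ for $\abs x\leq1/2$. Thus, for every $z\in\Omega$,
\begin{align*}
\Bigl\lvert\frac1N\sum_{\ell=1}^NY_{i_\ell}(z)\Bigr\rvert\leq\frac{\ln(2\abs\Omega)}{\tau N}+4\tau\leq\frac\beta2.
\end{align*}

Over all groups, the at most $K^sN$ terms $W_Ig_{i_\ell}/(N\omega_{i_\ell})$ therefore sum to $\sum_ig_i$ up to error $\beta W/2$. Round each term to a multiple of $\lambda\coloneqq\beta W/(2K^sN)$, which adds error at most $\beta W/2$. After division by $\lambda$, each term is an integer of absolute value at most $2K^s/\beta+1$ and depends on at most $s$ coordinates. It has a circuit of constant size, and an adder tree computes the sum $\Gamma$.
\end{proof}

\begin{theorem}[Counting reduction]
\label{thm:reduction}
Fix a rational $p>2$. For all rationals $\varepsilon,\delta\in(0,1)$ there is a constant $C$ such that an $\varepsilon$-maximizer of any network can be found deterministically in time $C2^{\delta d}\poly(L)$, using counting queries on circuits of size at most $Cd$. The algorithm is uniform in $\varepsilon$ and $\delta$, and the degree of the polynomial is independent of them.

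The same holds for every rational $p\in(1,\infty)$ if the columns of $A$ are $s_0$-sparse, with $C$ depending also on $s_0$.
\end{theorem}
\begin{proof}
It suffices to obtain time $C2^{O(\delta d)}\poly(L)$ with an absolute constant in the exponent. Zero columns contribute constants to $f$, so we delete them and assume that some column remains.

\emph{Parameters.} Put $\eta\coloneqq\varepsilon/46$ and choose a rational mesh $\mu$ with
\begin{align*}
\tfrac12\eta d^{-1/q}\leq\mu\leq\eta d^{-1/q}.
\end{align*}
The number of $w\in\Z^d$ with $\norm{w}_1\leq\kappa d$ is at most $(2e(1+1/\kappa))^{\kappa d}$. Choose a rational $\kappa>0$ that makes this at most $2^{\delta d}$. Then choose an integer $m$ with $m^{1-q}(2/\eta)^q\leq\kappa$, and let $\Sigma=\set{-m,\ldots,m}$. For a rational $\alpha\in(0,1/2)$, put
\begin{align*}
r&\coloneqq\lceil\alpha d\rceil,
&s&\coloneqq\bigl\lceil(m/\sqrt\alpha)^{1/\theta}\bigr\rceil,
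&D_0&\coloneqq17m^2s^2\abs\Sigma,
&D&\coloneqq D_0d.
\end{align*}
If $d\geq1/\alpha$, then $\alpha d\leq r\leq2\alpha d$, and so
\begin{align*}
2^r\binom{2D+r}{r}\leq(6eD_0/\alpha)^{2\alpha d}.
\end{align*}
Since $D_0$ is polynomially bounded in $1/\alpha$, we can fix $\alpha$ so small that the right side is at most $2^{\delta d}$. Now $m,\alpha,s,D_0$ are constants.

\emph{Discretization.} Call $x\in\Z^d$ \emph{admissible} if $\sum_j\lfloor\abs{x_j}^q\rfloor\leq\mu^{-q}$. For such $x$ we have $\norm{\mu x}_q^q\leq1+\eta^q$. Hence $\mu x/(1+\eta)$ lies in $B_q$, and it is within $\ell_q$ distance $\eta$ of $\mu x$.

Let $y^*$ maximize $f$ on $B_q$, and obtain $x^*$ by rounding each coordinate of $y^*/\mu$ toward zero. Then $x^*$ is admissible and $\norm{y^*-\mu x^*}_q\leq\eta$. By \eqref{eq:lipschitz}, it suffices to list admissible points, one of which, $\widehat x$, satisfies
\begin{align}
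f(\mu\widehat x)\geq f(\mu x^*)-44\eta\rho.
\label{eq:goal}
\end{align}
We then evaluate $f$ exactly at $\mu x/(1+\eta)$ for every listed $x$ and return the best of these points.

If $d<\max\set{1/\alpha,4D_0}$, there are only constantly many admissible points, and we list them all. Assume from now on that $d\geq\max\set{1/\alpha,4D_0}$. In particular, $d\geq6ms$ and $4D\leq d^2$.

\emph{The algorithm.} Compute $H$, $T$ and the matrix $U$ of Theorem~\ref{thm:decomposition}. Enumerate all pairs $(w,u)$ with
\begin{align*}
w&\in\Z^d,\quad\norm{w}_1\leq\kappa d,
&
u&\in\tfrac1s\Z^r,\quad\norm{u}_2\leq2m\sqrt d.
\end{align*}
Here $\norm{su}_1\leq2msd\leq2D$, so there are at most $2^r\binom{2D+r}{r}$ choices of $u$ and at most $2^{2\delta d}$ pairs. For each pair put $v\coloneqq U^\top u$ and define, for $z\in\Sigma^d$,
\begin{align*}
G(z)\coloneqq\sum_{i=1}^n\sigma_i\ReLU\bigl(b_i+\mu(a_i^\top w+t_i^\top v+h_i^\top z)\bigr).
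\end{align*}
The $i$-th term depends on at most $s$ coordinates of $z$. It differs from its value at $z=0$ by at most $\omega_i\coloneqq\mu m\norm{h_i}_1$. Applying \eqref{eq:head} to the all-ones vector gives
\begin{align*}
\sum_i\omega_i\leq\mu m\sqrt{2s}\,\rho\,d^{1/q}\leq2ms\eta\rho.
\end{align*}
Lemma~\ref{lem:compress} with $\beta=1/(2ms)$ now provides $\lambda>0$ and $\Gamma$ such that
\begin{align}
\abs{G(z)-G(0)-\lambda\Gamma(z)}\leq\eta\rho\qquad\text{for all }z\in\Sigma^d.
\label{eq:gamma}
\end{align}

For each of the $O(d)$ integers $g$ in the interval that bounds $\Gamma$, let $\mathcal S_g$ be the set of $z\in\Sigma^d$ such that $z$ vanishes on the support of $w$, the point $w+z$ is admissible, and $\Gamma(z)\geq g$. Given the first condition, admissibility compares a sum of bounded functions of single coordinates with a precomputed integer. Thus $\mathcal S_g$ has a circuit of size $O(d)$.

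Since $\norm{U}_{\mathrm{op}}\leq2$, every $z\in\Sigma^d$ has $\norm{Uz-u}_2^2\leq16m^2d$. Apply Lemma~\ref{lem:nearest} to $\mathcal S_g$ with $B\coloneqq17m^2d$, and list $w+\widehat z$ whenever it returns a point $\widehat z$. The running time and the query sizes are as claimed. The algorithm never needs to know $\rho$.

\emph{Correctness.} Write $x^*=w+z^*$, where $w$ keeps the coordinates of absolute value greater than $m$. Then $z^*\in\Sigma^d$ vanishes on the support of $w$, and
\begin{align*}
\norm{w}_1\leq m^{1-q}\norm{x^*}_q^q\leq m^{1-q}\mu^{-q}\leq\kappa d.
\end{align*}
Obtain $u$ by rounding each coordinate of $Uz^*$ toward zero to a multiple of $1/s$. Then $\norm{u}_2\leq2m\sqrt d$, so the pair $(w,u)$ is enumerated, and $\norm{Uz^*-u}_2^2\leq d/s^2$.

Take $g\coloneqq\Gamma(z^*)$, so that $z^*\in\mathcal S_g$. The additive error in Lemma~\ref{lem:nearest} is $Bd\ln\abs\Sigma/D\leq d/s^2$. Hence the returned point $\widehat z$ has $\Gamma(\widehat z)\geq\Gamma(z^*)$, and both $z=z^*$ and $z=\widehat z$ satisfy
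\begin{align*}
\norm{Uz-u}_2\leq\sqrt{2d}/s.
\end{align*}
For either point, $\norm{z-v}_2\leq5m\sqrt d$. Using $VV^\top=I$, $\norm{U-V}_{\mathrm{op}}\leq1/d$ and $d\geq6ms$, we also get
\begin{align*}
\norm{V(z-v)}_2
&\leq\norm{Uz-u}_2+\norm{(V-U)z}_2+\norm{V(V-U)^\top u}_2\\
&\leq\frac{\sqrt{2d}}{s}+\frac{3m}{\sqrt d}\leq\frac{2\sqrt d}{s}.
\end{align*}
The choice of $s$ gives $s^{-\theta}\sqrt{d/r}\leq1/m$. The $i$-th preactivations in $f(\mu(w+z))$ and $G(z)$ differ by $\mu t_i^\top(z-v)$, so \eqref{eq:decomposition} yields
\begin{align}
\abs{f(\mu(w+z))-G(z)}\leq\mu\norm{T^\top(z-v)}_1\leq3\rho\mu d^\theta\bigl(5\sqrt d+2\sqrt d\bigr)\leq21\eta\rho.
\label{eq:surrogate}
\end{align}
Applying \eqref{eq:gamma} and \eqref{eq:surrogate} at both points gives
\begin{align*}
f(\mu(w+\widehat z))
\geq G(0)+\lambda\Gamma(\widehat z)-22\eta\rho
\geq G(0)+\lambda\Gamma(z^*)-22\eta\rho
\geq f(\mu x^*)-44\eta\rho.
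\end{align*}
This is \eqref{eq:goal}.

\emph{Sparse columns.} Take $s=s_0$, so that $T=0$ and $G(z)=f(\mu(w+z))$. We omit $\alpha$, $U$ and $u$, and find an arbitrary point of each nonempty $\mathcal S_g$ by fixing coordinates with counting queries. The remaining steps use only $q>1$ and \eqref{eq:head}, which hold for every $p\in(1,\infty)$.
\end{proof}

\begin{theorem}[Subexponential approximation scheme]
\label{thm:scheme}
Fix rationals $p>2$ and $\varepsilon\in(0,1)$. Given Theorem~\ref{thm:counting}, there is a deterministic algorithm that finds an $\varepsilon$-maximizer of any network, and one that solves Problem~\ref{prob:main}, in time $2^{o(d)}\poly(L)$. For columns of bounded sparsity this holds for every rational $p\in(1,\infty)$.
\end{theorem}
\begin{proof}
Let $\mathcal A_j$ be the algorithm of Theorem~\ref{thm:reduction} with $\delta=2^{-j}$, with its queries answered by Theorem~\ref{thm:counting}. For fixed $j$, each query takes time $2^{o(d)}$. So $\mathcal A_j$ runs in time $C_j2^{2^{1-j}d}L^c$, where $c$ does not depend on $j$.

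Run all these algorithms in parallel, giving $\mathcal A_j$ a $2^{-j}$ share of the steps, and return the first answer. Every answer is an $\varepsilon$-maximizer. The running time is polynomial in $L$ and in $\inf_j2^jC_j2^{2^{1-j}d}$, and this infimum is $2^{o(d)}$. Proposition~\ref{prop:subset} gives the statement for Problem~\ref{prob:main}.
\end{proof}

\section{The Time Frontier}

We first record why the exponent cannot be reduced much further, and then determine the polynomial-time ratio for sparse generators. Nothing in this section depends on Theorem~\ref{thm:counting}.

\begin{proposition}[No polynomial saving in the exponent]
\label{prop:almost}
For every rational $p>1$ there is an $\varepsilon>0$ with the following property. If Problem~\ref{prob:main} can be solved in time $2^{O(d^{1-c})}\poly(L)$ for some $c\in(0,1)$, then 3-SAT with $N$ clauses can be solved in time $2^{O(N^{1-c/2})}$.
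\end{proposition}
\begin{proof}
Given a graph, take one generator for each vertex and one coordinate $x_u-x_v$ for each edge $uv$. For Boolean $x$, the value $\norm{Ax}_p^p$ is the size of the corresponding cut. Dinur's PCP \cite{din07} and the linear-size gap-preserving reductions of \cite{py91} map a formula with $N$ clauses to a Max-Cut instance with $N(\log N)^{O(1)}$ edges and a constant gap. Choose $\varepsilon$ so that a $(1-\varepsilon)^p$ approximation resolves this gap.
\end{proof}

The conclusion would contradict the Almost Exponential Time Hypothesis, as stated in \cite{km26}. The same matrix shows that any $2^{o(d)}$ scheme approximates Max-Cut in time subexponential in the number of edges. Some algorithm of the kind in Theorem~\ref{thm:counting} is therefore unavoidable.

For the polynomial-time lower bound we use Chan's theorem. Let $k=2^j-1\geq3$, and let $\Pi\subseteq\set{\pm1}^k$ be the Hadamard code, a group of $k+1$ sign vectors. An instance is an explicit distribution over constraints, each a $k$-tuple of literals on distinct $\pm1$ variables. Under an assignment, the values of these literals form the \emph{pattern} of the constraint.

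\begin{theorem}[Chan \cite{cha16}]
\label{thm:chan}
For every such fixed $k$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item YES: under some assignment, the pattern lies in $\Pi$ with probability at least $1/2$.
\item NO: under every assignment, each pattern has probability at most $2^{1-k}$.
\end{itemize}
\end{theorem}

Chan proves that in the NO case every nontrivial character of the pattern has arbitrarily small bias. The form above follows by Fourier inversion.

\begin{theorem}[Optimal ratio for sparse generators]
\label{thm:sparse}
Fix a rational $p>2$. There are constants $c_p,C_p>0$ such that $R_p(A)$, for matrices with $s$-sparse columns, can be approximated within the factor $C_ps^{(p-2)/p^2}$ in randomized polynomial time. For every sufficiently large fixed $s$, the factor $c_ps^{(p-2)/p^2}$ is impossible in randomized polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
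\end{theorem}
\begin{proof}
We work with $\rho$ and with vectors $x\in\set{-1,0,1}^n$. Passing to the positive or negative part of $x$ loses a factor of at most two. Implied constants depend only on $p$.

\emph{Algorithm.} Let $r_j$ be the $\ell_1$ norm of row $j$. Mark each row independently with probability $1/(2s)$. If column $i$ has a nonzero entry in exactly one marked row $j$, put $x_i\coloneqq\sign A_{ji}$; otherwise put $x_i\coloneqq0$. Conditioned on row $j$ being marked, $\E(Ax)_j\geq r_j/2$. By Jensen's inequality,
\begin{align*}
\E\norm{Ax}_p^p\geq\frac{1}{2^{p+1}s}\sum_jr_j^p.
\end{align*}
Since $\norm{Ax}_p^p\leq\sum_jr_j^p$ always holds, $O(s)$ trials give, with probability at least $0.9$, a vector $x'$ with $\sum_jr_j^p=O(s)\norm{Ax'}_p^p$.

The positive semidefinite form $\Phi(x)\coloneqq\sum_jr_j^{p-2}(Ax)_j^2$ is at least $\norm{Ax}_p^p$ on the cube. Approximate its weights by rationals within a factor of two and apply Nesterov's constant-factor algorithm for such forms \cite{nes98}. With probability at least $0.9$ this gives $x''\in\set{\pm1}^n$ with $\rho^p=O(\Phi(x''))$. H\"older's inequality yields
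\begin{align*}
\Phi(x'')\leq\Bigl(\sum_jr_j^p\Bigr)^{1-2/p}\norm{Ax''}_p^2
=O(s^{1-2/p})\max\set{\norm{Ax'}_p,\norm{Ax''}_p}^p.
\end{align*}
So the better of $x'$ and $x''$ has the claimed ratio.

\emph{Hardness.} Take the largest $k=2^j-1$ with $8k^{p/2}\leq s$, so that $k^{p/2}=\Theta(s)$. In the instance of Theorem~\ref{thm:chan}, multiply the literals of each constraint by a uniformly random element of $\Pi$. The NO condition is preserved. In the YES case, some assignment now gives the all-ones pattern with probability at least $1/(4k)$.

Let $N$ be at least the number of variables and large in terms of $k$. If variable $v$ occurs in a random constraint with probability $\pi_v$, make $\lceil N\pi_v/k\rceil$ copies of it. The copies index the $n\leq2N$ columns. Sample $d\coloneqq\lceil Nk^{p/2-1}\rceil$ rows independently. For each row, draw a constraint, choose an independent uniform copy of each of its variables, and put the signs of the literals in those $k$ columns. Finally, delete every row that meets a column with more than $s$ nonzero entries. The remaining columns are $s$-sparse.

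A given copy occurs in a given row with probability at most $k/N$. For a fixed row and a copy in it, the number of other rows containing that copy is thus binomial with mean at most $s/8$. It reaches $s$ with probability at most $(e/8)^s\leq2^{-s}$. The expected number of deleted rows is therefore at most $dk2^{-s}$. For large $s$, at most $d/(16k)$ rows are deleted with probability at least $0.95$.

In the YES case, give each copy the value of its variable. With probability at least $0.95$, at least $d/(8k)$ of the sampled rows evaluate to $k$. Hence, with probability at least $0.9$,
\begin{align}
\rho^p\geq\frac{d}{16k}\,k^p\geq\frac{1}{16}\,k^{p/2-1}Nk^{p-1}.
\label{eq:yes}
\end{align}

In the NO case, fix $x\in\set{\pm1}^n$. Let each variable independently take the value of a uniform copy. A random row under $x$ has the same pattern distribution as a random constraint under this random assignment, because the variables in a constraint are distinct. So each pattern still has probability at most $2^{1-k}$. Let $X$ be the value of a random row, and put
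\begin{align*}
Y\coloneqq\frac{\abs X^p}{4k^{p-1}}\leq\frac{X^2}{4k}.
\end{align*}
Comparison with a sum of independent signs gives $\Pr[\abs X\geq\tau\sqrt k]\leq4e^{-\tau^2/2}$ for all $\tau>0$. Consequently, for a constant $C$ depending only on $p$,
\begin{align*}
\E e^Y\leq1+\E\bigl[Ye^{X^2/(4k)}\bigr]\leq1+Ck^{1-p/2}.
\end{align*}
The sum of $Y$ over the $d$ independent rows therefore has exponential moment at most $e^{2CN}$. It exceeds $(2C+2)N$ with probability at most $e^{-2N}$. Take a union bound over the at most $4^N$ vectors $x$. Deleting rows cannot increase $\rho$, so with probability at least $0.9$,
\begin{align}
\rho^p\leq(8C+8)Nk^{p-1}.
\label{eq:no}
\end{align}
The bounds \eqref{eq:yes} and \eqref{eq:no} separate the two values of $\rho$ by the factor $\Omega(k^{1/2-1/p})=\Omega(s^{(p-2)/p^2})$.
\end{proof}

\section{ReLU and Matrix-Norm Consequences}
\label{sec:consequences}

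The results of this section follow from Theorem~\ref{thm:scheme}, so their running times rely on Theorem~\ref{thm:counting}. For a network $f$, the quantity $\rho$ has a familiar meaning. Up to a factor of two, it is the Lipschitz bound obtained by letting every neuron switch on or off independently.

\begin{corollary}[Verification, Lipschitz constants and containment]
Fix rationals $q\in(1,2)$ and $\varepsilon\in(0,1)$, and let $p$ be dual to $q$. Each of the following can be computed deterministically in time $2^{o(d)}\poly(L)$:
\begin{enumerate}
\item the maximum of a two-layer ReLU network over an $\ell_q$ ball with rational center and rational radius $\tau$, up to additive error $\varepsilon\tau\rho$;
\item the $\ell_q$-Lipschitz constant of the positive-output network $f_A$, up to the factor $1-\varepsilon$;
\item the largest $\ell_p$ distance from a point of $Z(A)$ to a second zonotope $Z(A')$, up to additive error $\varepsilon(R_p(A)+R_p(A'))$.
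\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, absorb the center and radius into $b$ and $A$. For the second, the Lipschitz constant of $f_A$ equals $R_p(A)$ \cite{fghs25}. For the third, duality expresses the distance as $\max_{B_q}(f_A-f_{A'})$. The network $f_A-f_{A'}$ has $\rho\leq2(R_p(A)+R_p(A'))$. In each case apply Theorem~\ref{thm:scheme} with accuracy $\varepsilon/2$.
\end{proof}

Write $\norm{A}_{\nu\to p}\coloneqq\max_{\norm{x}_\nu\leq1}\norm{Ax}_p$. For $\nu\geq2$, the $\ell_\nu$ ball is a limit of zonotopes, so our scheme applies to these norms too.

\begin{corollary}[Matrix norms]
Fix rationals $\nu\geq2$, $p>2$ and $\varepsilon\in(0,1)$. A randomized algorithm approximates $\norm{A}_{\nu\to p}$ within the factor $1-\varepsilon$, with probability at least $2/3$, in time $2^{o(d)}\poly(L)$, where $d$ is the number of rows. In particular, the $p\to p$ norm of a $d\times d$ matrix has such a scheme for every rational $p\in(1,\infty)$.
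\end{corollary}
\begin{proof}
Let $\nu^*\in(1,2]$ be dual to $\nu$. Let $G\in\R^{n\times N}$ have independent symmetric $\nu^*$-stable entries with first absolute moment $c$. Each column $g_\ell$ satisfies $\E\abs{g_\ell^\top x}=c\norm{x}_{\nu^*}$. The columns are symmetric, so symmetrization and the contraction principle \cite{lt91} give
\begin{align*}
\E\sup_{\norm{x}_{\nu^*}\leq1}\Bigl\lvert\frac1N\norm{G^\top x}_1-c\norm{x}_{\nu^*}\Bigr\rvert
\leq\frac4N\,\E\Bigl\lVert\sum_\ell g_\ell\Bigr\rVert_\nu
=4N^{-1/\nu}\,\E\norm{g_1}_\nu
\leq4cnN^{-1/\nu}.
\end{align*}
Take $N\coloneqq\lceil(40n/\varepsilon)^\nu\rceil$ and generate the entries to absolute precision $\varepsilon c/n$. With probability at least $0.8$, the rounded matrix has polynomial encoding length and satisfies
\begin{align*}
\norm{G^\top x}_1=(1\pm2\varepsilon)cN\norm{x}_{\nu^*}\qquad\text{for all }x\in\R^n.
\end{align*}
Apply Theorem~\ref{thm:scheme} to $y\mapsto\norm{G^\top A^\top y}_1$, which is the network with columns $\pm Ag_\ell$. Its parameter $\rho$ is twice its maximum on $B_q$. We obtain $y\in B_q$ with $\norm{A^\top y}_{\nu^*}\geq(1-O(\varepsilon))\norm{A}_{\nu\to p}$, and we rescale $\varepsilon$.

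For the last statement, transposition reduces $p<2$ to $p>2$, and the case $p=2$ is a singular value computation.
\end{proof}

\section{Related Work}

\paragraph{Zonotopes and networks.}
The parameterized questions come from \cite{fghs25}. Hardness of containment and network verification is due to \cite{fghs26}, and hardness of norm maximization to \cite{cqw26,dfg26,dj26}. Approximation schemes with exponential dependence on $d$ appear in \cite{she18,fghs26,cqw26}. Theorem~\ref{thm:scheme} is consistent with the precision lower bound of \cite{cqw26}, whose accuracy is not bounded below by any function of $d$.

\paragraph{Matrix norms.}
For $p\leq2$, semidefinite programming approximates $R_p$ within a constant \cite{nes98}. For $p>2$, Bhaskara and Vijayaraghavan \cite{bv11} proved NP-hardness for every constant ratio; see also \cite{bgg23}. Steinberg \cite{ste05} obtained the exponent $(p-2)/p^2$ in terms of the matrix dimensions by interpolation. The algorithm in Theorem~\ref{thm:sparse} adapts that idea to sparsity. The matching lower bound combines Chan's theorem with a degree reduction by sampling in the style of Trevisan \cite{tre01}.

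Better ratios and subexponential algorithms have been studied mainly for hypercontractive norms such as $2\to4$ \cite{bbh12,gmu25,ht26,gwx26}, and additive schemes for these norms appear in \cite{abh26}. We know of no earlier subexponential multiplicative scheme for the $\infty\to p$ or $p\to p$ norm of a general signed matrix with $2<p<\infty$.

\paragraph{Techniques.}
Testing with sparse three-valued random variables is classical in the geometry of $L_p$ spaces \cite{ros70}. Guessing a low-dimensional projection is subspace enumeration, as in \cite{abs15}. Expanding a polynomial in few linear forms goes back at least to Barvinok's algorithm for low-rank permanents \cite{bar96}. Koehler, Lee and Risteski \cite{klr22} handle low-rank interactions in Ising models by decomposing them into external fields, which is close in spirit to Lemma~\ref{lem:nearest}. Lemma~\ref{lem:compress} uses Raghavan's pessimistic estimators \cite{rag88}, and the embedding of $\ell_{\nu^*}$ into $\ell_1$ by stable variables is standard \cite{js82}. Kundu, Panolan, Saurabh, Xue and Zehavi \cite{kps26} derive subexponential parameterized algorithms for other problems by reducing them to satisfiability with control on the encoding size.

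\end{document}
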